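# Theory for Triangle Thresholds in the Hot-Electron Second Harmonic Response of Metal Films

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine analytically how second harmonic generation (SHG) from a metal film depends on the electron temperature $T$, for arbitrary dipole matrix elements and any band structure obeying three nondegeneracy conditions. Besides the Fermi-level thresholds known from linear optics, $\chi^{(2)}$ has thresholds of a second kind. These triangle thresholds occur where a double resonance lies on the Fermi contour and the band velocities obey a sign rule. If $T$ and the linewidth $\alpha$ are a small fraction $\lambda$ of the bandwidth, heating changes $\chi^{(2)}$ there by an amount of order one. The linear response changes by $O(\lambda^2)$ at the same frequency and by $O(\lambda^{1/2})$ at any frequency. Without a triangle threshold, SHG obeys the same bound as linear optics. We give the amplitude and line shape in closed form. To leading logarithmic order, the yield first rises and then falls with $T$ precisely when the detuning exceeds $\alpha$. For nonthermal electrons, the signal measures the occupation at one point of the Fermi contour and its symmetry images.

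PACS: 73.20.At, 78.47.+p, 42.65.Ky

## I. INTRODUCTION

Time-resolved SHG follows the electrons of a metal surface after a short laser pulse [1–3]. For a limited time these electrons have a temperature of their own, far above that of the lattice. To interpret such experiments one has to know how the signal depends on this temperature, and what it shows that the reflectivity does not.

Luce, Hübner and Bennemann [4] studied these questions numerically for a Cu monolayer with constant matrix elements. They found that $\chi^{(2)}$, rather than the Fresnel factors, governs the temperature dependence, and that SHG is more sensitive than linear optics. They also found a frequency window in which moderate heating raises the yield and strong heating lowers it. A response theory for time-dependent fields followed [5]. In linear optics, the thermal line shapes at Fermi-level thresholds go back to Rosei [6] and are now computed from first principles [7].

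Double resonances in solids form a separate line of work. Yacoby [8] studied the contact of two resonance surfaces and noticed that the relative sign of their gradients matters. Recent papers enhance SHG through such contacts and through nested or flat bands [9,10]. Fermi-surface singularities and echoes of the intraband three-point density response are treated in Refs. [11,12]. To our knowledge, the interband threshold and the temperature laws derived below have not been given before.

In this paper we find all Fermi-level thresholds of $\chi^{(2)}$ for a nondegenerate two-dimensional band structure. One kind has no counterpart in linear response. It is a triangle singularity in the sense of Landau [13]. It makes SHG more sensitive to hot electrons than linear optics by an unbounded factor, whose order we determine exactly. We also obtain a necessary and sufficient condition for the rise and fall of the yield.

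Section II sets up the theory. Section III contains the results and compares them with Ref. [4]. Section IV discusses their scope. The longer proofs are in the appendix.

## II. THEORY

We consider a film of finite thickness that is periodic in the plane. Its Hamiltonian $H(\mathbf k)$ and dipole operator $Z(\mathbf k)$ are finite Hermitian matrices, real analytic in $\mathbf k$. Spin-degenerate bands are counted once. We set $\hbar=k_B=e=1$ and measure energies from $E_F$ in units of a fixed bandwidth.

As in Ref. [4], heating changes only the occupations $f_l=f(E_l-\mu)$, where $f(E)=1/(e^{E/T}+1)$. The electron number fixes $\mu(T)$. The SHG yield is

$$I=F\,|\chi|^2 ,\tag{1}$$

where $F$ collects the Fresnel factors and $\chi=\chi^{(2)}_{zzz}$. With $w=\omega+i\alpha$,

$$\chi=\int\!\frac{d^2k}{(2\pi)^2}\sum_{l,m,n}\frac{M}{E_n-E_l-2w}\left[\frac{f_n-f_m}{E_n-E_m-w}-\frac{f_m-f_l}{E_m-E_l-w}\right],\qquad M=Z_{ln}Z_{nm}Z_{ml}.\tag{2}$$

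This is Eq. (5) of Ref. [4], with the matrix elements restored and the retarded sign convention. It vanishes unless the symmetry $z\to-z$ is broken, for example by a substrate.

The dielectric function $\epsilon$ is built from linear responses

$$\Pi(w)=\int\!\frac{d^2k}{(2\pi)^2}\sum_{l,n}X_{ln}Y_{nl}\,\frac{f_l-f_n}{E_n-E_l-w}\tag{3}$$

with analytic matrices $X,Y$, and from a Drude term that changes by $O(T^2)$. We assume that $\epsilon(w)$ and $\epsilon(2w)$ stay in a compact set on which $F$ is smooth and positive.

The two denominators in the bracket of Eq. (2) add up to the one in front of it. Collecting the coefficient of each occupation therefore gives

$$\chi=\sum_{\rm terms}\int\!\frac{d^2k}{(2\pi)^2}\,\frac{f_\nu\,M}{D_pD_q},\qquad D_p=E_\nu-E_p-r_pw .\tag{4}$$

Here $p$ and $q$ are the other two bands. The photon numbers $(r_p,r_q)$ are $(1,2)$, $(1,-1)$ or $(-1,-2)$ when $\nu$ is the final, intermediate or initial band, respectively.

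Let $\mathbf v_p=\nabla E_p$, and let $u_p$ be its component along the Fermi contour of band $\nu$. Let

$$S=\tfrac12\,|(\mathbf v_\nu-\mathbf v_p)\times(\mathbf v_\nu-\mathbf v_q)|$$

be the area of the triangle formed by the three velocities. We fix a compact interval $\Omega$ of positive frequencies and assume the following.

- **(G1)** On the Fermi contours the bands are nondegenerate and $\mathbf v_\nu\ne0$.
- **(G2)** Along the contour of $\nu$, each $E_p$ with $p\neq\nu$ has only nondegenerate extrema, and $\mathbf v_p\ne\mathbf v_\nu$ at each of them.
- **(G3)** Wherever $D_p=D_q=0$ on a contour for some $w\in\Omega$, we have $u_pu_qS\neq0$.

These conditions exclude, for instance, a van Hove point at $E_F$ and perfectly flat or nested bands.

A point of a Fermi contour is an *ordinary threshold* at the real frequency $w=\omega_0$ if $D_p=0$ and $u_p=0$ there. It is a *triangle threshold* if

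$$D_p=D_q=0\qquad\text{and}\qquad r_pr_q\,u_pu_q<0 .\tag{5}$$

A threshold is *simple* if all other thresholds at $\omega_0$ are its symmetry images.

Triangle thresholds need no fine tuning. Equation (5) imposes two equations on two unknowns, the position on the contour and the frequency. Their Jacobian $r_qu_p-r_pu_q$ is nonzero by the sign rule, so a solution survives small changes of $H$.

The temperature will enter through two functions, with $s=0$ and $s=\frac12$. For $\operatorname{Re}\xi>0$ define

$$\Phi_s(\xi,T)=\int dE\,[f(E)-\Theta(-E)]\,i(\xi+iE)^{s-1}=\int_0^\infty\!\frac{d\tau\,\tau^{-s}e^{-\xi\tau}}{\Gamma(1-s)}\left[\frac1\tau-\frac{\pi T}{\sinh\pi T\tau}\right].\tag{6}$$

The second form follows by writing the power as a Laplace integral. With $y=\xi/2\pi T$, the digamma function $\psi$ and the Hurwitz function $\zeta$,

$$\Phi_0=\psi(\tfrac12+y)-\ln y,\qquad \Phi_{1/2}=-2\sqrt\xi-\sqrt{2\pi T}\;\zeta(\tfrac12,\tfrac12+y).\tag{7}$$

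We write $A\asymp B$ if $A/B$ lies between two positive constants. The last bracket in Eq. (6) is positive and $\asymp\min(T^2\tau,1/\tau)$. Hence $|\Phi_s(\xi,T)|\le\Phi_s(\operatorname{Re}\xi,T)$, and for real $\xi$

$$\Phi_0\asymp\ln(1+T^2/\xi^2),\qquad \Phi_{1/2}\asymp T^2/(T+\xi)^{3/2}.\tag{8}$$

## III. RESULTS

Throughout, $T$ and $\alpha$ are small and $T^2\le\alpha$. The last condition only excludes linewidths below the order of the electron-electron scattering rate. Constants do not depend on $\omega$, $\alpha$ or $T$. The symbol $\Delta$ denotes the change from the value at $T=0$.

**Theorem 1 (thresholds).** *For $\omega$ in a neighborhood of any $\omega_0\in\Omega$,*

$$\Delta\chi=\sum_{\rm triangle}R_j\,\Phi_0(\xi_j,T)+\sum_{\rm ordinary}P_j\,\Phi_{1/2}(\xi_j,T)+O\!\left(\frac{T^2}{T+\alpha}\right).\tag{9}$$

*The sums run over the thresholds at $\omega_0$. The functions $R_j,P_j,\xi_j$ are analytic in $w$ and independent of $T$. They satisfy $\operatorname{Re}\xi_j\asymp\alpha$ and*

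$$\xi_j=|\kappa_j|\,[\alpha-i(\omega-\omega_0)]+O(|w-\omega_0|^2),\qquad\kappa_j\ne0 .\tag{10}$$

*At a triangle threshold,*

$$R_j(\omega_0)=\operatorname{sgn}(\kappa_jr_pr_q)\,\frac{iM}{4\pi S},\qquad \kappa_j=\frac{\mathbf v_\nu\times(r_q\mathbf v_p-r_p\mathbf v_q)}{(\mathbf v_\nu-\mathbf v_p)\times(\mathbf v_\nu-\mathbf v_q)} .\tag{11}$$

*If there is no threshold at $\omega_0$, then $\Delta\chi=O(T^2)$. The changes of $\Pi(w)$ and $\Pi(2w)$ have the form (9) without the first sum. They are $O(T^2)$ if there is no ordinary threshold at $\omega_0$.*

At a simple threshold all terms share one $\xi$. We write $R$ or $P$ for their total amplitude at $\omega_0$. Time reversal conjugates $M$ and preserves $S$ and $\kappa$, so in a nonmagnetic film $R$ is proportional to $i\operatorname{Re}M$.

The sign rule has a real-space meaning of the kind described by Coleman and Norton [14] and, for Raman scattering, by Basko [15]. In a process $d\to d\to s$, the first photon creates an electron on the Fermi contour and a hole that drifts sideways. The second photon moves the hole to another band. If its sideways velocity reverses, the hole returns to the line of flight of the electron. The proofs do not use this picture.

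We can now compare the two optical probes.

**Theorem 2 (sensitivity).** *Uniformly in $\Omega$,*

$$|\Delta\Pi|\le C\,\frac{T^2}{(T+\alpha)^{3/2}},\qquad |\Delta\chi|\le C\ln\!\left(1+\frac{T^2}{\alpha^2}\right).\tag{12}$$

*If $\Omega$ contains no triangle threshold, $\Delta\chi$ obeys the first bound as well. At the frequency of a simple triangle threshold with $R\ne0$,*

$$|\Delta\chi|\asymp\ln(1+T^2/\alpha^2),\qquad \Delta\Pi(w),\ \Delta\Pi(2w)=O(T^2).\tag{13}$$

*Proof.* Cover $\Omega$ by finitely many neighborhoods from Theorem 1. The upper bounds then follow from Eq. (8) and the inequality $T^2/(T+\alpha)^2\le\ln(1+T^2/\alpha^2)$.

At the threshold frequency, $\xi=|\kappa|\alpha+O(\alpha^2)$. In the second form of Eq. (6), the correction changes $e^{-\xi\tau}$ by at most $C\alpha e^{-|\kappa|\alpha\tau/4}$. By Eq. (8), it therefore changes $\Phi_0$ by a relative amount $O(\alpha)$. The remainder in Eq. (9) is smaller than $\Phi_0$ by a factor $O(T+\alpha)$. This proves the lower bound. ∎

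Thus SHG at a triangle threshold responds more strongly than linear optics at *any* frequency in $\Omega$, by a factor of order at least $(T+\alpha)^{-1/2}$. Against linear optics at the same $\omega$ and $2\omega$, the factor is of order at least $(T+\alpha)^{-2}$. By Eq. (12), no band structure obeying (G1)–(G3) gives a $\Delta\chi$ of larger order.

For the relative change of the yield we also need the cold susceptibility, which involves the whole Fermi sea. For this we add one condition.

- **(G4)** At $w=\omega_0$, the denominators of Eq. (4) vanish on regular curves that avoid band degeneracies, and the two curves of each term cross only transversally.

**Theorem 3 (yield).** *Let $T$, $\alpha$ and $\omega-\omega_0$ be fixed multiples of $\lambda\to0$, and let $\xi=|\kappa|[\alpha-i(\omega-\omega_0)]$.*

*(a) At a simple triangle threshold with $R\neq0$ and (G4), we have $\Delta F=O(\lambda^2)$ and*

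$$\frac{I(T)}{I(0)}=\left|1+\frac{R\,\Phi_0(\xi,T)}{\chi(\omega,0)}\right|^2+O(\lambda)=1-\frac{2\operatorname{Re}\Phi_0(\xi,T)}{\ln(1/\lambda)}+O\!\left(\frac1{\ln^2\lambda}\right).\tag{14}$$

*(b) At a simple ordinary threshold where $\chi(\omega,0)$ stays away from zero,*

$$\frac{I(T)}{I(0)}=1+2\operatorname{Re}[c\,\Phi_{1/2}(\xi,T)]+O(\lambda),\tag{15}$$

*with $c$ bounded and independent of $T$.*

*Proof.* By Eq. (6), $\Phi_s$ is homogeneous of degree $s$ in $(\xi,T)$.

In case (a), Theorem 1 gives $\Delta\chi=R\Phi_0+O(\lambda)$ and $\Delta\epsilon=O(\lambda^2)$. Appendix C shows that $\chi(\omega,0)=-R\ln(1/\lambda)+O(1)$. Inserting these in Eq. (1) gives Eq. (14).

In case (b), both $\Delta\chi$ and $\Delta\epsilon$ are multiples of $\Phi_{1/2}=O(\lambda^{1/2})$, up to $O(\lambda)$. Expanding Eq. (1) to first order gives Eq. (15). ∎

The matrix elements have dropped out of the last form of Eq. (14). The leading thermal line shape depends on the material only through $\omega_0$, $\kappa$ and $\alpha$. The next theorem settles when the leading terms are nonmonotonic.

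**Theorem 4 (rise and fall).** *Let $s\in\{0,\frac12\}$, $\theta=\arg\xi$ with $|\theta|<\pi/2$, and $\phi$ real. The function $T\mapsto\operatorname{Re}[e^{i\phi}\Phi_s(\xi,T)]$ has exactly one turning point if*

$$\cos\phi\;\cos[\phi-(2-s)\theta]<0 ,\tag{16}$$

*and is monotonic otherwise. The turning point is a maximum if $\cos\phi<0$. In that case the function is positive at low $T$ and negative at high $T$.*

In Eq. (14) we have $s=0$ and $\phi=\pi$, so Eq. (16) becomes $\cos2\theta<0$, or

$$|\omega-\omega_0|>\alpha .\tag{17}$$

To leading logarithmic order, heating therefore lowers the yield monotonically within one linewidth of a triangle threshold. At larger detuning the yield rises, passes through one maximum, and falls below its cold value.

These results support the conclusions of Ref. [4] and also delimit them. At a simple triangle threshold, the dominance of $\chi$ over the Fresnel factors holds by powers of $\lambda$. The crossover reported in Ref. [4] lies at 1.1 eV, close to half the interband onset of 2.1 eV, which points to an ordinary threshold with $r_p=2$. At such a threshold $\chi$ and $\epsilon(2w)$ change at the same order, so their relative weight depends on prefactors. Equation (16) with $\phi=\arg c$ then decides whether there is a crossover. The same criterion, with another phase, applies to the reflectivity. Monotonic behavior is thus not a general property of linear response.

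A triangle threshold also resolves distributions that have not thermalized. Near a Fermi contour we use the coordinates $E=E_\nu$ and $t$, the position along the contour.

**Theorem 5 (nonthermal electrons).** *Let $\delta f(E,t)$ be a change of occupation supported near the Fermi contours. Suppose it is analytic in $t$ in a fixed strip, where $|\delta f|\le Ce^{-|E|/\lambda}$. Let $\alpha$ and $\omega-\omega_0$ be fixed multiples of $\lambda$. At a simple triangle threshold with points $t_j$,*

$$\Delta\chi=\sum_jR_j(\omega_0)\int\frac{\delta f(E,t_j)\,dE}{E-\kappa(w-\omega_0)}+O(\lambda),\qquad \Delta\Pi=O(\lambda).\tag{18}$$

For real $M$, Eq. (18) makes $\operatorname{Re}\Delta\chi$ proportional to $\sum_j\delta f(E,t_j)$ at $E=\kappa(\omega-\omega_0)$, convolved with a Lorentzian of half width $|\kappa|\alpha$. A phase-resolved frequency scan thus measures the distribution at these points of the contour.

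Finally, we give a model that satisfies all the hypotheses. It has one conduction band and two filled bands, the latter dispersing like $d_{xz}$ and $d_{yz}$ orbitals. With $x=\cos k_x-\frac12$ and $y=\cos k_y-\frac12$, take $H$ diagonal with

$$E_n=-a(x+y),\qquad E_m=-\omega_0+bx,\qquad E_l=-2\omega_0+2by ,\tag{19}$$

where $0<b<a<\omega_0/6$. Let $Z$ be constant and real with $M\ne0$. The four points $(\pm\pi/3,\pm\pi/3)$ form a simple triangle threshold at $\omega_0$, with

$$\kappa=\frac{4a}{3a+2b},\qquad R=\frac{8iM}{3\pi b\,(3a+2b)} .\tag{20}$$

## IV. CONCLUSIONS

A nondegenerate metal film has two kinds of Fermi-level thresholds. At ordinary thresholds, SHG and linear optics share the same power law in temperature and linewidth. At triangle thresholds, SHG has a logarithmic singularity that linear optics lacks. The digamma form is the familiar thermal rounding of a logarithm. In linear optics it requires a transition energy that is constant along the Fermi contour, as in doped graphene [16]. In SHG it arises from a single point of a dispersive band structure.

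The proofs use only the analyticity of the matrix elements, which has two consequences.

1. Theorem 1 applies to the other tensor elements. In the velocity gauge these are sums of terms of the forms (2) and (3) and a term without resonant denominators, multiplied by powers of $w$ [17].
2. Equation (14) survives random-phase screening of finitely many orbital charges. Screening multiplies the three vertices by inverse dielectric matrices at $w$ and $2w$. If these stay bounded, they change by $O(\lambda^2)$ under heating. Equation (14) then holds with the screened $R$, provided this stays away from zero.

The results are asymptotic and concern rigid bands with a constant linewidth. They require $T+\alpha$ to be small compared with the band dispersion along the Fermi contour, which is not assured at the highest temperature of Ref. [4], 6000 K. We have not treated semi-infinite crystals or electron-hole interactions beyond screening. Nor have we located a triangle threshold in a specific material. For that, Eqs. (5) and (11) need only the energies, velocities and matrix elements on the Fermi contour.

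## APPENDIX

### A. Integration along the Fermi contour

By (G1), a strip $|E|<\eta$ around each contour has analytic coordinates $(E,t)$, with $t$ periodic and equal to the arc length at $E=0$. Write $d^2k=J\,dE\,dt$. In this strip a term of Eq. (4) contributes $\int f(E-\mu)K\,dE$, where

$$K(E,w)=\oint\frac{g\,dt}{D_pD_q},\qquad g=\frac{MJ}{(2\pi)^2}.$$

The function $g$ is analytic, because $M$ is a trace of products of $Z$ and band projectors.

**Lemma.** *For real $E$ near $0$ and $w$ near $\omega_0$ with $\alpha>0$,*

$$K=K_0(E,w)+\sum_{\rm triangle}\frac{i\sigma R_j(w)}{\xi_j+i\sigma E}+\sum_{\rm ordinary}\frac{i\sigma \tilde P_j(E,w)}{(\xi_j+i\sigma E)^{1/2}} .\tag{A1}$$

*Here $K_0,R_j,\tilde P_j$ are analytic near $(0,\omega_0)$, and $\xi_j=-i\sigma E_*(w)$. For each threshold, $E_*$ is a real analytic function with $E_*(\omega_0)=0$ and $E_*'(\omega_0)=\kappa\ne0$, and $\sigma=\operatorname{sgn}\kappa$. The values $R_j(\omega_0)$ and $\kappa$ of a triangle threshold are those of Eq. (11).*

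*Proof.* Choose $h>0$ so small that, at $(E,w)=(0,\omega_0)$, all zeros of $D_pD_q$ with $|\operatorname{Im}t|\le h$ are real. For nearby parameters the zeros stay in small discs around these points.

Shift the path to $\operatorname{Im}t=h$. The shifted integral is analytic in $(E,w)$, so only the residues in the upper half plane remain to be examined. No zero is real while $E$ is real and $\alpha>0$, so no zero changes half plane.

Put $\delta=w-\omega_0$ and $\beta_p=\partial_ED_p$. Near a zero, placed at $t=0$,

$$D_p=-u_pt+\beta_pE-r_p\delta+\dots$$

A simple zero $t_p$ therefore lies in the upper half plane exactly when $r_pu_p<0$. By (G2) and (G3), each disc falls under one of three cases.

*(i) One simple zero, or two on the same side.* The contribution is either zero or the integral around the boundary of the disc. It is analytic in both cases.

*(ii) Simple zeros of $D_p$ and $D_q$ on opposite sides.* This is Eq. (5). Label them so that $t_p$ is the upper one. The contribution is $2\pi i\,g/(D_q\,\partial_tD_p)$ at $t=t_p(E,w)$. Its denominator is analytic and is real for real $(E,w)$. Its linear part is

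$$\mathcal JE-\mathcal N\delta,\qquad \mathcal J=u_q\beta_p-u_p\beta_q,\qquad \mathcal N=r_pu_q-r_qu_p .$$

Up to sign, $\mathcal J$ is the Jacobian $\partial(D_p,D_q)/\partial(E,t)$. Hence $|\mathcal J|=2SJ\neq0$. Since $r_pu_p<0<r_qu_q$, both terms of $\mathcal N$ have the sign of $r_pr_q$.

By the implicit function theorem, the denominator has a simple zero $E_*(w)$ with $\kappa=\mathcal N/\mathcal J\ne0$. The contribution is $R_j(w)/(E-E_*)$ plus an analytic function, with $R_j(\omega_0)=2\pi ig/\mathcal J$. Now use $\operatorname{sgn}\mathcal J=\operatorname{sgn}(\kappa r_pr_q)$ and $g/|\mathcal J|=M/8\pi^2S$, and express $\mathcal N/\mathcal J$ through the velocities. This gives Eq. (11). Finally, $1/(E-E_*)=i\sigma/(\xi_j+i\sigma E)$.

*(iii) A double zero of $D_p$, with $D_q\ne0$.* This is an ordinary threshold. The Morse lemma gives a real analytic coordinate $z$, increasing with $t$, in which

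$$D_p=e(E)-r_pw\pm z^2 .$$

Here $e'(0)=\beta_p$, which is nonzero because $u_p=0$ and $\mathbf v_p\neq\mathbf v_\nu$. Define $E_*(w)$ by $e(E_*)=r_pw$, so that $\kappa=r_p/\beta_p$.

The integrand is $G(z)\,dz/(z^2+\rho^2)$, with $G$ analytic, $\rho^2=\pm(e-r_pw)$ and $\operatorname{Re}\rho>0$. The upper pole contributes $\pi G(i\rho)/\rho$. The odd part of $G$ gives an analytic function of $\rho^2$, and the even part gives such a function divided by $\rho$. Since $\rho^2$ is a nonvanishing analytic multiple of $\xi_j+i\sigma E$, we obtain the last term of Eq. (A1). ∎

Because $E_*$ is real analytic, $\operatorname{Im}E_*(w)=\alpha[\kappa+O(|\delta|)]$. Thus $\operatorname{Re}\xi_j\asymp\alpha$, and Eq. (10) follows. A term of $\Pi$ has only one denominator, so case (ii) cannot occur for it.

### B. Proof of Theorem 1

By (G1) the density of states is smooth and positive at $E_F$, so $\mu=O(T^2)$. Take $\eta$ small enough for the lemma to apply. States with $|E|>\eta$ contribute $O(\alpha^{-2}e^{-\eta/2T})$, which is $O(T^2)$ because $\alpha\ge T^2$. With the same error we may extend the integrals of the explicit singular terms to all $E$.

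Split the change of occupation into

$$\delta f_0=f(E)-\Theta(-E),\qquad \delta f_1=f(E-\mu)-f(E).$$

The first part is odd, with $\int|E\,\delta f_0|\,dE=O(T^2)$. The second has $\int|\delta f_1|\,dE=|\mu|$. Hence $K_0$ contributes $O(T^2)$. This proves the statements for the case without thresholds.

Put $P_j(w)=\tilde P_j(E_*,w)$. Replacing $\tilde P_j$ by $P_j$ in Eq. (A1) leaves a bounded remainder whose $E$ derivative is $O(|E-E_*|^{-1/2})$. Against $\delta f_1$ this remainder gives $O(T^2)$. Against $\delta f_0=-\partial_E[T\ln(1+e^{-|E|/T})]$, integration by parts bounds it by

$$C\int Te^{-|E|/T}|E-E_*|^{-1/2}dE\le C'\,T^2(T+\alpha)^{-1/2}.$$

The remaining terms are multiples of $i\sigma(\xi+i\sigma E)^{s-1}$. Against $\delta f_0$ they give $\Phi_s$ for either sign of $\sigma$, since $\delta f_0$ is odd.

For the other part, write $\delta f_1=-\int_0^\mu f'(E-\mu')\,d\mu'$. The Laplace representation gives

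$$\left|\int f'(E-\mu')(\xi+i\sigma E)^{s-1}dE\right|\le\int_0^\infty\frac{\tau^{-s}e^{-\tau\operatorname{Re}\xi}}{\Gamma(1-s)}\,\frac{\pi T\tau}{\sinh\pi T\tau}\,d\tau\le C(T+\alpha)^{s-1}.$$

So $\delta f_1$ contributes $O(T^2/(T+\alpha))$. This proves Eq. (9), and the same steps apply to $\Pi$. ∎

### C. The cold susceptibility

Let $\varphi(E)$ be smooth, supported in $|E|<\eta$, and equal to one near $E=0$. Split the cold occupation into $\Theta(-E)\varphi$ and $\Theta(-E)(1-\varphi)$.

At a simple triangle threshold, Eq. (A1) shows that the first part contributes

$$\sum_jR_j(w)\int_{-\eta}^0\frac{\varphi\,dE}{E-E_*}+O(1)=R\ln\lambda+O(1).$$

The second part is a smooth weight, and we localize it by a partition of unity. Away from the resonance curves the integrand is bounded. Near a crossing of two curves, (G4) lets us use the two denominators at $w=\omega_0$ as coordinates $z_1,z_2$. The integral becomes

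$$\iint\frac{G(z_1,z_2)\,dz_1dz_2}{(z_1-r_p\delta)(z_2-r_q\delta)},$$

with $G$ smooth and compactly supported. For nonreal $z_0$, the Fourier transform of $1/(z-z_0)$ has modulus at most $2\pi$. The integral is therefore bounded by a constant times the $L^1$ norm of the Fourier transform of $G$, uniformly in $\delta$. A single curve is treated in the same way. Hence $\chi(\omega,0)=R\ln\lambda+O(1)$.

### D. Proof of Theorem 4

For $\theta=0$, Eq. (6) shows that $\Phi_s$ is real and increasing, and the claim follows. By complex conjugation we may otherwise assume $0<\theta<\pi/2$.

Folding the first integral in Eq. (6) gives $\Phi_s=\int_0^\infty f(E)\,q_s(E)\,dE$. With $Q=(\xi^2+E^2)^{1/2}$,

$$q_0=\frac{2E}{Q^2},\qquad q_{1/2}=\frac{\sqrt2\,E}{Q\,(\xi+Q)^{1/2}} .$$

As $E$ runs from $0$ to $\infty$, $\arg Q$ decreases strictly from $\theta$ to $0$. So does $\arg(\xi+Q)$, because $\partial_E\ln(\xi+Q)=E/[Q(\xi+Q)]$ has negative imaginary part. Thus $\arg q_s$ increases strictly from $-(2-s)\theta$ to $0$, through an angle smaller than $\pi$.

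Consequently $B(E)=\operatorname{Re}[e^{i\phi}q_s(E)]$ changes sign once if Eq. (16) holds, and never otherwise. We have

$$\partial_T\operatorname{Re}[e^{i\phi}\Phi_s]=\frac1{4T^2}\int_0^\infty\frac{E\,B(E)\,dE}{\cosh^2(E/2T)} .\tag{A2}$$

If $B$ has no sign change, the function is monotonic.

If $B$ changes sign at $E_1$, we use the standard variation-diminishing argument [18]. Multiply Eq. (A2) by $4T^2\cosh^2(E_1/2T)$. The weight $\cosh^2(E_1/2T)/\cosh^2(E/2T)$ has the logarithmic $T$ derivative

$$[E\tanh(E/2T)-E_1\tanh(E_1/2T)]/T^2,$$

which has the sign of $E-E_1$. The multiplied expression is therefore strictly monotonic in $T$, so Eq. (A2) has at most one zero.

For small $E$ we have $q_s\simeq2(1-s)E\xi^{s-2}$, and for large $E$ we have $q_s\simeq2\cos(\pi s/2)E^{s-1}$. Rescaling $E$ by $T$ shows that Eq. (A2) has the sign of $\cos[\phi-(2-s)\theta]$ as $T\to0$, and the sign of $\cos\phi$ as $T\to\infty$. So there is exactly one zero. The last assertion follows because $\Phi_s\to0$ as $T\to0$, while $\Phi_s$ diverges with argument tending to zero as $T\to\infty$. ∎

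### E. Proof of Theorem 5

Include $\delta f$ in the numerator $g$ of Appendix A, with $h$ inside its strip of analyticity. The shifted path and the discs of case (i) give $O(e^{-|E|/\lambda})$, which integrates to $O(\lambda)$. These are the only contributions to $\Pi$.

Case (ii) gives $\delta f(E,t_p)\,[R_j(w)/(E-E_*)+O(1)]$. Here

$$t_p-t_j=O(|E|+\lambda),\qquad |E-E_*|\asymp|E|+\lambda .$$

By Cauchy's estimate, replacing $t_p$ by $t_j$ changes the $E$ integral by $O(\lambda)$. So do the replacements of $R_j(w)$ by $R_j(\omega_0)$ and of $E_*$ by $\kappa\delta$. ∎

### F. The model (19)

The Fermi contour is $x+y=0$. The three band differences are

$$E_n-E_m=\omega_0-(a+b)x-ay,$$
$$E_n-E_l=2\omega_0-ax-(a+2b)y,$$
$$E_m-E_l=\omega_0+b(x-2y).$$

Each deviates from its constant term by at most $3(a+b)<\omega_0$. Hence the bands never touch, and only these three resonances occur at $\omega_0$.

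On the contour, $E_m$ and $E_l$ have their extrema at $(0,\pm\pi/2)$ and $(\pm\pi/2,0)$. These are nondegenerate, and the velocities there differ from $\mathbf v_n\neq0$. None of the resulting ordinary thresholds lies at $\omega_0$.

A double resonance on the contour requires $x=y=0$. At $(\pi/3,\pi/3)$ the velocities are

$$\mathbf v_n=\tfrac{\sqrt3}2(a,a),\qquad \mathbf v_m=-\tfrac{\sqrt3}2(b,0),\qquad \mathbf v_l=-\tfrac{\sqrt3}2(0,2b).$$

The tangent is along $(1,-1)$, so $u_mu_l<0$, and $S=3b(3a+2b)/8$. Equation (11), summed over the four points, gives Eq. (20).

For (G4), the band differences have critical points only at $x,y\in\{\frac12,-\frac32\}$. For $0<b<a$, none of these lies on a resonance curve. The curves meet only at $x=y=0$, where they cross transversally.

## References

1. J. Hohlfeld, D. Grosenick, U. Conrad, and E. Matthias, Appl. Phys. A **60**, 137 (1995).
2. J. Hohlfeld, U. Conrad, and E. Matthias, Appl. Phys. B **63**, 541 (1996).
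3. K. L. Moore and T. D. Donnelly, Opt. Lett. **24**, 990 (1999).
4. T. A. Luce, W. Hübner, and K. H. Bennemann, *Theory for the Dependence of Optical Second Harmonic Generation Intensity on Non-equilibrium Electron Temperatures at Metal Surfaces*, arXiv preprint (January 1996).
5. C. Timm and K. H. Bennemann, J. Phys.: Condens. Matter **16**, 661 (2004).
6. R. Rosei, Phys. Rev. B **10**, 474 (1974).
7. A. M. Brown, R. Sundararaman, P. Narang, W. A. Goddard III, and H. A. Atwater, arXiv:1602.00625.
8. Y. Yacoby, Phys. Rev. B **1**, 1666 (1970).
9. S. R. Biswas *et al.*, arXiv:2108.06900.
10. T. V. Joya, T. Kawakami, and M. Koshino, arXiv:2608.02384.
11. P. M. Tam and C. L. Kane, arXiv:2602.16774.
12. D. G. Barci and R. Aquino, arXiv:2612.45568.
13. L. D. Landau, Nucl. Phys. **13**, 181 (1959).
14. S. Coleman and R. E. Norton, Nuovo Cimento **38**, 438 (1965).
15. D. M. Basko, Phys. Rev. B **78**, 125418 (2008).
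16. L. A. Falkovsky and A. A. Varlamov, Eur. Phys. J. B **56**, 281 (2007).
17. D. E. Parker, T. Morimoto, J. Orenstein, and J. E. Moore, Phys. Rev. B **99**, 045121 (2019).
18. S. Karlin, *Total Positivity*, Vol. I (Stanford University Press, 1968).
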